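\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Kst}{K_{\mathrm{stick}}}
\newcommand{\Klo}{K_{\mathrm{lock}}}
\newcommand{\Ksb}{K_{\mathrm{stab}}}

\title[The phase-locking threshold of Kuramoto lattices]
{Sticking conditions and the phase-locking threshold of Kuramoto lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how strong the coupling must be for a lattice of $N$ Kuramoto oscillators with random natural frequencies to have a phase-locked state. Strogatz and Mirollo showed in 1988 that the threshold is of order $\sqrt N$ on a chain and that it diverges in every dimension. We determine its order in dimensions $d\ge2$. First, in the plane it is $(\log N)^{3/4}$ for every non-degenerate sub-Gaussian law, which is below the order $\log N$ predicted by linearization. Second, for $d\ge3$ and Gaussian frequencies it is $(\log N)^{1/2}$. The planar result rests on a deterministic theorem. On any finite piece of the square lattice, and on any graph of maximum degree three, the sticking condition of the Kuramoto model with discontinuous coupling also governs the model with sine coupling. It is necessary for locking and, up to an absolute constant, sufficient for stable locking.
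\end{abstract}

\maketitle

\section{Introduction}

Arrays of Josephson junctions, networks of generators and sheets of pacemaker cells consist of oscillators that interact only with their neighbors. Each unit has its own preferred frequency, and a common rhythm is possible only if the network can carry the mismatch from fast regions to slow ones. Every link has a limited capacity, so this becomes harder as the network grows.

The standard description is the Kuramoto model \cite{Ku} on a finite connected graph $G=(\Lambda,E)$ with $N$ vertices,
\begin{equation}\label{KM}
\dot\theta_i=\Omega_i+K\sum_{j\sim i}\sin(\theta_j-\theta_i),\qquad i\in\Lambda .
\end{equation}
Here $\Omega_i$ are the natural frequencies and $K>0$ is the coupling strength. A solution is phase-locked if all its phase differences are constant in time. Lattices with independent random frequencies were studied by Sakaguchi, Shinomoto and Kuramoto \cite{SSK}, and rigorously by Strogatz and Mirollo \cite{SM}. The latter authors proved that on a chain the probability that a locked solution exists has a non-trivial limit when $K$ is proportional to $\sqrt N$. They also proved that, for fixed $K$, this probability tends to zero on hypercubic lattices of every dimension.

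This leaves the question of how fast $K$ has to grow when $d\ge2$. For $d=2$, Lee, Tam, Refael, Rogers and Cross \cite{LTRRC} obtained the order $\log N$ by a non-rigorous argument based on the linearized model. To our knowledge the order has not been established in any dimension $d\ge2$. The obstacle is the gap between the necessary and the sufficient conditions for locking on sparse graphs with many cycles; see the survey \cite{DB} and \cite{DCB,JB}.

Our starting point is an idea of Park, Poyato and Soler \cite{PPS}. They consider all-to-all couplings that are singular at collisions. In their critical regime the coupling has a jump, and a collided pair may exchange any force in a fixed interval. The Filippov map is then a polytope. A cluster sticks together exactly when suitable bounded skew-symmetric forces balance its frequencies, and by duality this amounts to one inequality for each sub-cluster. On a graph, the same reasoning produces the \emph{sticking threshold}
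\begin{equation}\label{E-Kstick}
\Kst:=\max_{\emptyset\ne I\subsetneq\Lambda}\ \frac{1}{\#\partial I}\,\Big|\sum_{i\in I}(\Omega_i-\bar\Omega)\Big| ,
\end{equation}
where $\bar\Omega$ is the mean frequency and $\partial I$ is the set of edges with exactly one endpoint in $I$. It is classical that $K\ge\Kst$ is necessary for locking in \eqref{KM}. There is no obvious reason for a converse, because in \eqref{KM} the forces on the edges of a cycle cannot be chosen independently.

Our first result, Theorem \ref{T-det}, is such a converse. Let $\Klo$ be the threshold below which no locked state exists, and $\Ksb$ the threshold above which a stable one always exists. On every finite connected induced subgraph of $\Z^2$, on square tori of side at least five, and on every connected graph of maximum degree at most three, we prove that
\begin{equation}\label{E-main1}
\Kst\le\Klo\le\Ksb\le10^5\,\Kst
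\end{equation}
for arbitrary natural frequencies.

Our second result, Theorems \ref{T-2d} and \ref{T-3d}, answers the question above. On the lattice $\{1,\dots,L\}^d$ with free or periodic boundary conditions, with probability tending to one, both $\Klo$ and $\Ksb$ lie between two constant multiples of
\begin{equation}\label{E-main2}
\begin{cases}
(\log N)^{3/4}, & d=2,\ \text{non-degenerate sub-Gaussian frequencies},\\
(\log N)^{1/2}, & d\ge3,\ \text{Gaussian frequencies}.
\end{cases}
\end{equation}
In particular, stable locked states exist in the plane for couplings much weaker than $\log N$.

The proof of \eqref{E-main1} uses the forces that make the singular model stick. With them we replace the potential of \eqref{KM}, which is unbounded below, by a periodic function. The two have the same gradient except when the endpoints of some edge are nearly antipodal. The periodic function has a minimizer, and an explicit second variation shows that a minimizer has no such edge. It is therefore a stable locked state of the original system. No restriction is placed on the winding of the phases around cycles, so the minimization is free to insert vortices. For random frequencies in the plane, $\Kst$ is a greedy lattice animal normalized by its perimeter. The exponent $3/4$ of that problem goes back to Leighton and Shor \cite{LS}, and we use the version of Ding and Wirth \cite{DW}. For $d\ge3$ we argue differently, by a contraction and Gaussian concentration.

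Section \ref{S-prel} fixes the definitions and formulates the sticking condition on a graph. Section \ref{S-det} proves \eqref{E-main1}. Section \ref{S-rand} proves \eqref{E-main2} and ends with a comparison with earlier work. Appendix \ref{A-H} contains the duality argument, and Appendix \ref{A-CZ} two estimates for the lattice Laplacian.

\section{Preliminaries}\label{S-prel}

\subsection{Basic properties and definitions}
Throughout, $N\ge2$. Orient the edges of $G$ arbitrarily. For $\Theta=(\theta_i)\in\R^\Lambda$ and an edge $e$ from $i$ to $j$, put $(D\Theta)_e:=\theta_j-\theta_i$. Let $D^\top$ be the transpose of $D$ and $\one$ the vector of ones, and set $\Omega^0:=\Omega-\bar\Omega\one$. Scalar functions act on vectors componentwise, and $\|\cdot\|_p$ is the $\ell^p$ norm for the counting measure. Then \eqref{KM} reads
\[
\dot\Theta=\Omega-KD^\top\sin(D\Theta).
\]
Since $\sum_i\dot\theta_i=N\bar\Omega$, a locked solution has the form $\Theta+t\bar\Omega\one$, where
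\begin{equation}\label{E-locked}
KD^\top\sin(D\Theta)=\Omega^0 .
\end{equation}
We call a solution $\Theta$ of \eqref{E-locked} a \emph{phase-locked state}.

\subsection{Gradient flow structure}
After subtracting the rotation $t\bar\Omega\one$, the system becomes $\dot\Theta=-\nabla V(\Theta)$ with
\begin{equation}\label{E-V}
V(\Theta):=-\Omega^0\cdot\Theta-K\sum_{e\in E}\cos (D\Theta)_e .
\end{equation}

\begin{definition}
A phase-locked state is \emph{stable} if it is a local minimizer of $V$. We set
\begin{align*}
\Klo&:=\inf\{K>0:\ \text{a phase-locked state exists}\},\\
\Ksb&:=\inf\{K_0>0:\ \text{a stable phase-locked state exists for every }K\ge K_0\}.
\end{align*}
\end{definition}

Clearly $\Klo\le\Ksb$.

\begin{remark}
Since $V$ is analytic, local minimality is equivalent to Lyapunov stability for its gradient flow \cite{AK}. Moreover, the left side of \eqref{E-locked} defines a smooth map from the $(N-1)$-torus of phases modulo rotations into $\one^\perp$. By Sard's theorem, for each $K$ and almost every $\Omega$, all locked states are non-degenerate modulo rotations. The stable ones are then exponentially stable modulo rotations.
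\end{remark}

\subsection{Sticking of oscillators on a graph}
Replace the sine in \eqref{KM} by a coupling that jumps from $-1$ to $1$ at the origin. When all phases coincide, the Filippov map is the polytope
\[
\{\Omega-KD^\top y:\ y\in[-1,1]^E\}.
\]
The oscillators can move as one cluster if and only if this polytope contains $\bar\Omega\one$. The next lemma makes this condition explicit.

\begin{lemma}\label{L-stick}
There exists $y\in\R^E$ with $D^\top y=\Omega^0$ and $\|y\|_\infty\le\Kst$. No solution of $D^\top y=\Omega^0$ has smaller $\ell^\infty$ norm.
\end{lemma}

On the complete graph $\#\partial I=m(N-m)$ for $m=\#I$, and one recovers the sticking inequalities of \cite[Section 3.2]{PPS}. On a general graph the lemma is a form of Gale's flow theorem \cite{Ga}. A proof is given in Appendix \ref{A-H}. The following consequence of summing the equations is well known \cite{SM,DB}.

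\begin{lemma}\label{L-nec}
If $K<\Kst$, then no solution of \eqref{KM} satisfies $\dot\theta_i-\dot\theta_j\to0$ for all $i,j$. In particular $\Kst\le\Klo$.
\end{lemma}

\begin{proof}
Let $I$ attain the maximum in \eqref{E-Kstick}, and sum \eqref{KM} over $I$. The edges inside $I$ cancel, so at all times
\[
\Big|\sum_{i\in I}(\dot\theta_i-\bar\Omega)\Big|\ge(\Kst-K)\,\#\partial I>0 .
\]
Since $\bar\Omega$ is the mean of the $\dot\theta_i$, the claim follows.
\end{proof}

\section{From sticking to phase-locking}\label{S-det}

\begin{definition}
A finite connected simple graph is \emph{admissible} if it is an induced subgraph of $\Z^2$, or a torus $(\Z/L\Z)^2$ with $L\ge5$, or a graph of maximum degree at most three. An edge $e$ is \emph{antipodal} for $\Theta$ if $(D\Theta)_e$ is at distance at most $\frac1{10}$ from $\pi+2\pi\Z$.
\end{definition}

\subsection{Instability of antipodal edges}
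The second variation of the coupling energy at $\Theta$ is
\[
Q_\Theta(\varphi):=\sum_{e\in E}\cos(D\Theta)_e\,(D\varphi)_e^2,\qquad\varphi\in\R^\Lambda .
\]
We show that one antipodal edge forces a negative direction, whatever the other phases are.

\begin{lemma}\label{L-anti}
Let $G$ be admissible and suppose that $\Theta$ has an antipodal edge. Then there is $\varphi\in\R^\Lambda$ with
\[
\|D\varphi\|_\infty\le6,\qquad\|D\varphi\|_2^2\le82,\qquad Q_\Theta(\varphi)\le-1 .
\]
\end{lemma}

\begin{proof}
Let $e$ be antipodal, so that $\cos(D\Theta)_e\le-\cos\frac1{10}\le-0.995$. Whenever no better bound is stated, we bound the cosine on an edge by $1$.

\medskip
\noindent$\bullet$ \textit{Step 1: An elementary inequality.} If $a+b+c\in\pi+2\pi\Z$, then
\[
0\le\big|1-e^{\mathrm ia}+e^{\mathrm i(a+b)}\big|^2=3-2(\cos a+\cos b+\cos c).
\]
The cosine is $1$-Lipschitz. Hence, if $a+b+c$ is at distance at most $\frac1{10}$ from $\pi+2\pi\Z$,
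\begin{equation}\label{E-trig}
\cos a+\cos b+\cos c\le1.6 .
\end{equation}

\medskip
\noindent$\bullet$ \textit{Step 2: The square lattice and the torus.} By symmetry, assume that $e$ joins $(0,0)$ to $(1,0)$. Let $\varphi$ be the restriction to $\Lambda$ of the function that takes the values
\[
\begin{array}{c|cccc}
 & x_1=-1 & x_1=0 & x_1=1 & x_1=2\\ \hline
x_2=1 & 0 & 1 & -1 & 0\\
x_2=0 & 1 & 3 & -3 & -1\\
x_2=-1 & 0 & 1 & -1 & 0
\end{array}
\]
and vanishes elsewhere. On $\Z^2$, and on the torus when $L\ge5$, the edges where $D\varphi\ne0$ are the following:
\begin{itemize}
\item the edge $e$, where $|D\varphi|=6$;
\item the other three edges of each of the two unit squares containing $e$, where $|D\varphi|=2$;
\item the two edges that prolong $e$, where $|D\varphi|=2$;
\item fourteen further edges, where $|D\varphi|=1$.
\end{itemize}
Some of them may be missing from $G$. In any case $\|D\varphi\|_2^2\le36+24+8+14=82$.

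Consider one of the two squares. If its four vertices belong to $\Lambda$, the phase differences along its three edges other than $e$ add up to the difference along $e$. By \eqref{E-trig}, their cosines sum to at most $1.6$. If a vertex is missing, at most one of these three edges is present, and the same bound holds. Therefore
\[
Q_\Theta(\varphi)\le-36\cdot0.995+2\cdot4\cdot1.6+8+14=-1.02 .
\]

\medskip
\noindent$\bullet$ \textit{Step 3: Maximum degree at most three.} Let $i,j$ be the endpoints of $e$. Suppose first that they have a common neighbor $k$. Take $\varphi_i=1$, $\varphi_j=-1$ and $\varphi=0$ elsewhere. Since $e$ is antipodal,
\[
\cos(\theta_k-\theta_i)+\cos(\theta_k-\theta_j)\le0.1 .
\]
At most two further edges meet $i$ or $j$. Thus $\|D\varphi\|_2^2\le8$ and $Q_\Theta(\varphi)\le-3.98+0.1+2<-1$.

Suppose now that there is no common neighbor. Take $\varphi_i=3$ and $\varphi_j=-3$. Put $\varphi=1$ at the other neighbors of $i$, $\varphi=-1$ at the other neighbors of $j$, and $\varphi=0$ elsewhere. The edges adjacent to $e$ contribute at most $4\cdot4=16$ to $\|D\varphi\|_2^2$. There are at most four vertices with $|\varphi|=1$, and each has at most two further edges. Such an edge contributes $1$ if it has one endpoint among these vertices, and at most $4$ if it has two. So these edges contribute at most $4\cdot2\cdot2=16$. Thus $\|D\varphi\|_2^2\le68$ and $Q_\Theta(\varphi)\le-35.82+32<-1$.
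\end{proof}

\subsection{A periodic potential}
Let $\psi$ be the $2\pi$-periodic function given by $\psi(u)=u$ for $|u|\le\pi-\frac1{10}$, and by
\[
\psi\Big(\pi+\frac s{10}\Big)=\frac s{10}-\pi p(s),\qquad p(s):=\frac{15s-10s^3+3s^5}{8},\qquad|s|\le1 .
\]
We have $p(\pm1)=\pm1$, $p'(s)=\frac{15}8(1-s^2)^2$ and $p''(s)=-\frac{15}2s(1-s^2)$. Hence $\psi$ is of class $C^2$, its second derivative is Lipschitz, and
\begin{equation}\label{E-psi}
\|\psi''\|_\infty=\frac{500\pi}{\sqrt3}<1000 .
\end{equation}
By Lemma \ref{L-stick} we may fix $y\in\R^E$ with
\begin{equation}\label{E-y}
KD^\top y=\Omega^0,\qquad\|y\|_\infty\le\Kst/K .
\end{equation}
In terms of $y$, the potential \eqref{E-V} is
\[
V(\Theta)=-K\sum_{e\in E}\big[\cos(D\Theta)_e+y_e(D\Theta)_e\big].
\]
Its periodic counterpart is
\[
\mathcal E(\Theta):=-\sum_{e\in E}\big[\cos(D\Theta)_e+y_e\,\psi\big((D\Theta)_e\big)\big].
\]
This is a continuous function on the compact torus $(\R/2\pi\Z)^\Lambda$, so it attains its minimum.

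\begin{theorem}\label{T-det}
There is an absolute constant $c_0>0$ with the following property. Let $G$ be admissible, let $\Omega\in\R^\Lambda$ be arbitrary, and let $K>0$ satisfy $K\ge10^5\Kst$. Then:
\begin{enumerate}
\item Every minimizer of $\mathcal E$ is a stable phase-locked state of \eqref{KM}.
\item The open set $\mathcal U:=\{\mathcal E<\min\mathcal E+c_0\}$ is positively invariant. For every solution starting in $\mathcal U$, the vector $\Theta(t)-t\bar\Omega\one$ converges to a phase-locked state.
\end{enumerate}
Consequently, $\Kst\le\Klo\le\Ksb\le10^5\Kst$.
\end{theorem}

\begin{proof}
$\bullet$ \textit{Step 1: Antipodal edges cost energy.} Suppose that $\Theta$ has an antipodal edge. Take $\varphi$ from Lemma \ref{L-anti} and put $q(s):=\mathcal E(\Theta+s\varphi)$. By \eqref{E-psi} and \eqref{E-y},
\[
q''(0)=Q_\Theta(\varphi)-\sum_{e}y_e\,\psi''\big((D\Theta)_e\big)(D\varphi)_e^2\le-1+10^{-5}\cdot1000\cdot82<-\frac16 .
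\]
The Lipschitz constant of $q''$ is at most $6\cdot82\,(1+10^{-5}\operatorname{Lip}\psi'')$. Hence $q''\le-\frac1{12}$ on $[-s_0,s_0]$ for an absolute constant $s_0>0$. It follows that
\[
\mathcal E(\Theta)=q(0)\ge\frac{q(s_0)+q(-s_0)}2+\frac{s_0^2}{24}\ge\min\mathcal E+\frac{s_0^2}{24}.
\]
With $c_0:=s_0^2/24$, no configuration in $\mathcal U$ has an antipodal edge.

\medskip
\noindent$\bullet$ \textit{Step 2: The two potentials have the same gradient on $\mathcal U$.} If $\Theta\in\mathcal U$, then $\psi(u)-u$ is constant near each of the values $u=(D\Theta)_e$. So $K\mathcal E-V$ is locally constant on $\mathcal U$. A minimizer of $\mathcal E$ lies in $\mathcal U$, and is therefore a local minimizer of $V$. This proves (1).

\medskip
\noindent$\bullet$ \textit{Step 3: Convergence.} The function $\mathcal E$ is invariant under rotations. While a solution is in $\mathcal U$, it follows the gradient flow of $K\mathcal E$ in the rotating frame. Thus it never leaves $\{\mathcal E\le\mathcal E(\Theta(0))\}$, which is a compact subset of $\mathcal U$ in the torus. On $\mathcal U$ the function $\mathcal E$ is analytic. By \L ojasiewicz's theorem \cite{Lo}, a relatively compact forward trajectory of an analytic gradient flow has finite length and converges to a critical point. This proves (2).

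The last assertion follows from (1) and Lemma \ref{L-nec}.
\end{proof}

\begin{remark}
By Lemma \ref{L-stick}, $\Kst$ is the value of a linear program. On admissible graphs, both thresholds can therefore be computed up to a constant factor in polynomial time. We have not tried to optimize the constant $10^5$.
\end{remark}

\section{Lattices with random natural frequencies}\label{S-rand}

In this section $\Lambda=\Lambda_L:=\{1,\dots,L\}^d$ with $L\ge5$, and $N=L^d$. The edges join nearest neighbors, with either free or periodic boundary conditions. The frequencies $\Omega_i$ are independent and identically distributed, and their law does not depend on $L$. We write $g=(g_i)$ for independent standard Gaussian variables.

We shall use Gaussian concentration \cite[Theorems 5.5 and 5.6]{BLM}. If $F$ is $\ell$-Lipschitz for the Euclidean norm, then
\begin{equation}\label{E-conc}
\E e^{\lambda(F(g)-\E F(g))}\le e^{\lambda^2\ell^2/2},\qquad
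\PP\big(|F(g)-\E F(g)|>t\big)\le2e^{-t^2/(2\ell^2)} .
\end{equation}

\subsection{The two-dimensional case}
For a finite set $A\subset\Z^2$, let $\partial_\infty A$ be its edge boundary in the whole lattice $\Z^2$. It satisfies $\#\partial_\infty A\ge4\sqrt{\#A}$. Define
\[
S_L(\xi):=\max_{\emptyset\ne A\subseteq\Lambda_L}\frac{|\sum_{i\in A}\xi_i|}{\#\partial_\infty A},\qquad\xi\in\R^{\Lambda_L}.
\]
This is a norm, and $S_L(\xi)\le\frac14\|\xi\|_2$. We first remove the influence of the boundary conditions.

\begin{lemma}\label{L-bc}
For both boundary conditions,
\[
S_L(\Omega^0)\le\Kst\le5\,S_L(\Omega^0),\qquad|S_L(\Omega^0)-S_L(\Omega)|\le\tfrac14L|\bar\Omega| .
\]
\end{lemma}

\begin{proof}
The second estimate follows from $S_L(\one)\le L/4$. The lower bound on $\Kst$ follows from $\#\partial A\le\#\partial_\infty A$.

For the upper bound it is enough to treat free boundary conditions, for which $\partial I$ is smaller. Passing to the complement, we may assume $\#I\le L^2/2$ in \eqref{E-Kstick}. Let $\partial I$ contain $p$ horizontal and $q$ vertical edges, and let $I$ contain $r$ full rows and $s$ full columns. At most $p+r$ rows and at most $q+s$ columns meet $I$.

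The complement of $I$ has at most $(L-r)(L-s)$ sites, so $r,s\le L/2$. If $r\ge1$, each of the $L-s$ columns that are not full contains an edge of $\partial I$, and so $q\ge L/2\ge r$. Hence $r\le q$ in all cases, and likewise $s\le p$. Each row or column meeting $I$ accounts for at most two edges of $\partial_\infty I\setminus\partial I$. Therefore
\[
\#\partial_\infty I\le(p+q)+2(p+r+q+s)\le5\,\#\partial I .\qedhere
\]
\end{proof}

The exponent $3/4$ enters through the following known result.

\begin{lemma}[Ding--Wirth \cite{DW}]\label{L-DW}
Let $\mathcal S_n$ be the maximum of $\sum_{i\in A}g_i/\#\partial_\infty A$ over the connected sets $A\subseteq[-n,n]^2\cap\Z^2$ that contain the origin. There is a constant $C$ such that, for all large $n$,
\[
C^{-1}(\log n)^{3/4}\le\E\,\mathcal S_n\le C(\log n)^{3/4}.
\]
\end{lemma}

To pass to other laws we use the comparison principle \cite[Lemma 4.6]{LT}. Let $(\eta_i)$ and $(\xi_i)$ be finite families of independent symmetric variables, and let $\kappa\ge1$. If $\PP(|\eta_i|>t)\le\kappa\,\PP(|\xi_i|>t)$ for all $i$ and $t>0$, then for every norm
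\begin{equation}\label{E-comp}
\E\|(\eta_i)\|\le\kappa\,\E\|(\xi_i)\| .
\end{equation}

\begin{theorem}\label{T-2d}
Let $d=2$. Suppose that $\Omega_i$ is not almost surely constant and that $\E e^{a\Omega_i^2}<\infty$ for some $a>0$. There are $c,C>0$, depending only on the law, such that with probability tending to one as $L\to\infty$,
\[
c(\log N)^{3/4}\le\Klo\le\Ksb\le C(\log N)^{3/4}.
\]
\end{theorem}

\begin{proof}
Adding a constant to all frequencies does not change the thresholds, so we assume $\E\Omega_i=0$. Then $L\bar\Omega$ has bounded variance. The lattice is admissible. By Theorem \ref{T-det} and Lemma \ref{L-bc}, it suffices to show that $S_L(\Omega)$ is of order $(\log L)^{3/4}$ with probability tending to one.

\medskip
\noindent$\bullet$ \textit{Step 1: The Gaussian mean.} The box $\Lambda_L$ contains a translate of $[-n,n]^2\cap\Z^2$ with $n=\lfloor(L-1)/2\rfloor$. Hence $\E S_L(g)\ge\E\mathcal S_n$.

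Conversely, $\partial_\infty A$ is the disjoint union of the boundaries of the components of $A$. So the maximum defining $S_L$ is attained at a connected set. Choosing a point of this set and a sign, we see that $S_L(g)$ is bounded by the maximum of $2L^2$ variables with the law of $\mathcal S_L$. Each is a $\frac14$-Lipschitz function of $g$, so \eqref{E-conc} gives
\[
\E S_L(g)\le\E\mathcal S_L+\tfrac14\sqrt{2\log(2L^2)} .
\]
By Lemma \ref{L-DW}, $\E S_L(g)$ is of order $(\log L)^{3/4}$.

\medskip
\noindent$\bullet$ \textit{Step 2: The mean for a general law.} Let $\Omega'$ be an independent copy of $\Omega$ and put $\xi:=\Omega-\Omega'$. By Jensen's inequality and the triangle inequality,
\[
\E S_L(\Omega)\le\E S_L(\xi)\le2\,\E S_L(\Omega).
\]
The variables $\xi_i$ are symmetric and sub-Gaussian. Thus $\PP(|\xi_i|>t)\le\kappa\,\PP(\sigma|g_i|>t)$ for some $\kappa\ge1$, some $\sigma>0$ and all $t>0$. By \eqref{E-comp}, $\E S_L(\xi)\le C(\log L)^{3/4}$.

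For the lower bound let $n:=\lfloor\sqrt L\rfloor$. Divide $\{1,\dots,n^2\}^2$ into blocks $B_k$ of side $n$, indexed by $k\in\Lambda_n$, and put $X_k:=n^{-1}\sum_{i\in B_k}\xi_i$. Restricting the maximum to unions of blocks gives $S_L(\xi)\ge S_n(X)$.

Let $\sigma_0^2>0$ be the variance of $\xi_i$. Cram\'er's theorem \cite[Chapter VIII]{Pe} applies to sums of $m$ independent identically distributed variables with a finite exponential moment. It states that the tails of the standardized sum are asymptotic to the Gaussian tails, uniformly in any range $0\le t=o(m^{1/6})$. Here $m=n^2$, so for large $n$,
\[
\PP(|g_k|>t)\le2\,\PP(|X_k|>\sigma_0t),\qquad0<t\le\log n .
\]
Put $\tilde g_k:=g_k\one_{\{|g_k|\le\log n\}}$. Then \eqref{E-comp} gives $\sigma_0\E S_n(\tilde g)\le2\,\E S_n(X)$. Moreover,
\[
\E S_n(g-\tilde g)\le\frac n4\Big(\E\big[g_k^2\one_{\{|g_k|>\log n\}}\big]\Big)^{1/2}\longrightarrow0 .
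\]
By Step 1, $\E S_L(\xi)\ge c(\log L)^{3/4}$.

\medskip
\noindent$\bullet$ \textit{Step 3: Concentration.} Let $\Omega^{(i)}$ be obtained from $\Omega$ by replacing $\Omega_i$ with $\Omega_i'$. If $A$ attains the maximum in $S_L(\Omega)$, then
\[
S_L(\Omega)-S_L(\Omega^{(i)})\le\frac{\one_A(i)\,|\xi_i|}{\#\partial_\infty A}.
\]
The Efron--Stein inequality \cite[Theorem 3.1]{BLM} yields
\[
\operatorname{Var}S_L(\Omega)\le\E\sum_i\big(S_L(\Omega)-S_L(\Omega^{(i)})\big)_+^2\le\frac1{16}\,\E\max_i\xi_i^2\le C\log L .
\]
This is $o((\log L)^{3/2})$. Chebyshev's inequality and Step 2 finish the proof.
\end{proof}

\subsection{The case of three or more dimensions}
Let $\mathcal L:=D^\top D$ be the graph Laplacian and $\mathcal L^\dagger$ its pseudo-inverse. Then $\Pi:=D\mathcal L^\dagger D^\top$ is the orthogonal projection onto the range of $D$. The following estimates are standard and are derived in Appendix \ref{A-CZ}.

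\begin{lemma}\label{L-CZ}
For $d\ge3$ there is $B=B(d)\ge1$ such that, for all $L$ and both boundary conditions,
\[
\|\Pi y\|_8\le B\|y\|_8,\qquad\|D\mathcal L^\dagger\xi\|_8\le B\|\xi\|_2\qquad(y\in\R^E,\ \xi\in\R^\Lambda).
\]
\end{lemma}

\begin{theorem}\label{T-3d}
Let $d\ge3$ and let the $\Omega_i$ be standard Gaussian. There are $c,C>0$, depending only on $d$, such that with probability tending to one as $L\to\infty$,
\[
c(\log N)^{1/2}\le\Klo\le\Ksb\le C(\log N)^{1/2}.
\]
\end{theorem}

\begin{proof}
$\bullet$ \textit{Step 1: Lower bound.} Taking singletons in \eqref{E-Kstick} gives
\[
\Kst\ge\frac1{2d}\Big(\max_i|\Omega_i|-|\bar\Omega|\Big).
\]
With probability tending to one, $\max_i|\Omega_i|\ge\sqrt{\log N}$ and $|\bar\Omega|\le1$. Now apply Lemma \ref{L-nec}.

\medskip
\noindent$\bullet$ \textit{Step 2: A truncated equation.} Define $\delta\in(0,\pi/2)$ by $1-\cos\delta=\frac1{2B}$. Let $r(u):=u-\sin u$ for $|u|\le\delta$, and extend $r$ continuously by constants. Then $r$ is odd and $\frac1{2B}$-Lipschitz. For $\xi\in\R^\Lambda$, the map
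\[
u\longmapsto D\mathcal L^\dagger\xi+\Pi\,r(u)
\]
is a $\frac12$-contraction of $\ell^8(E)$, by Lemma \ref{L-CZ}. Its unique fixed point $u(\xi)$ is an odd function of $\xi$, and
\begin{equation}\label{E-lip}
\|u(\xi)-u(\xi')\|_\infty\le\|u(\xi)-u(\xi')\|_8\le2B\|\xi-\xi'\|_2 .
\end{equation}

Let $u=u(\Omega/K)$. It lies in the range of $D$, say $u=D\Theta$. Since $D^\top\Pi=D^\top$, we have $D^\top(u-r(u))=\Omega^0/K$. If $\|u\|_\infty\le\delta$, this is exactly \eqref{E-locked}. In that case all the weights $\cos u_e$ are positive, so $V$ is convex near $\Theta$. Thus $\Theta$ is a stable phase-locked state.

\medskip
\noindent$\bullet$ \textit{Step 3: The truncation is inactive.} Put $K_0:=C\sqrt{\log N}$ and fix $t\in[0,1/K_0]$ and $e\in E$. The variable $u_e(t\Omega)$ has mean zero, because $u$ is odd. By \eqref{E-lip} it is a $2B/K_0$-Lipschitz function of $\Omega$. If $C$ is large, \eqref{E-conc} gives
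\[
\PP\big(|u_e(t\Omega)|>\delta/2\big)\le2\exp\Big(-\frac{\delta^2K_0^2}{32B^2}\Big)\le2N^{-5}.
\]
Take a union bound over the at most $dN$ edges and the points $t_k=k/(N^2K_0)$ with $0\le k\le N^2$. With probability tending to one, $\|u(t_k\Omega)\|_\infty\le\delta/2$ for all $k$, and also $\|\Omega\|_2\le N$. On this event, \eqref{E-lip} gives, for large $L$,
\[
\sup_{0\le t\le1/K_0}\|u(t\Omega)\|_\infty\le\frac\delta2+\frac{2B}{NK_0}\le\delta .
\]
By Step 2, a stable phase-locked state exists for every $K\ge K_0$.
\end{proof}

\subsection{Comparison with previous results}
On a tree, the forces $y$ in \eqref{E-y} are unique and can be realized edge by edge as sines, so $\Klo=\Kst$. This underlies the solution of the chain in \cite{SM}. On graphs with cycles, the usual criteria look for states whose phase differences are below $\pi/2$, starting from the linearized solution $K^{-1}D\mathcal L^\dagger\Omega$. The condition $\|D\mathcal L^\dagger\Omega\|_\infty\le K$ of \cite{DCB} is accurate on many networks, but it is not sufficient in general. The rigorous $\ell^\infty$ test of \cite{JB} deteriorates with the $\ell^\infty$ operator norm of $\Pi$, which is unbounded on large lattices. Theorem \ref{T-det} loses only an absolute constant. Its proof does not select the linearized forces, and it does not prescribe the winding numbers.

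Two ideas behind Lemma \ref{L-anti} have earlier sources. Lobb, Abraham and Tinkham \cite{LAT} computed numerically the barrier that a vortex in a Josephson array meets when it crosses an edge. The lemma is a rigorous statement of this pinning effect that holds for arbitrary surrounding phases. Also, a Laplacian with one negative weight is known to become indefinite at a value determined by effective resistance \cite{ZB}. For weight $-1$ on $\Z^2$, with all other weights equal to $1$, that criterion is exactly borderline. Inequality \eqref{E-trig} provides the missing margin. In Theorem \ref{T-3d}, the combination of a Meyers-type perturbation argument \cite{Me} with a concentration inequality is familiar from stochastic homogenization \cite{GO}.

Theorem \ref{T-2d} shows that the order $\log N$ of \cite{LTRRC} is not the threshold for the existence of locked states, even of stable ones. It may still be correct for vortex-free states, or for the states reached from particular initial data, and we make no claim about those. We also do not know whether \eqref{E-main1} holds, with a constant depending on $d$, for arbitrary frequencies when $d\ge3$. Finally, the existence of a macroscopic cluster with a common average frequency at fixed $K$ \cite{SSK,SM} is a different question, which is not addressed here.

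\appendix

\section{Half-space representation of the sticking polytope}\label{A-H}

The following statement contains Lemma \ref{L-stick}, on taking $x=\Omega^0$. It is the analogue on a graph of the representation in \cite[Appendix B]{PPS}.

\begin{proposition}
Let $x\in\R^\Lambda$ satisfy $x\cdot\one=0$, and let $\kappa\ge0$. Then $x=D^\top y$ for some $y$ with $\|y\|_\infty\le\kappa$ if and only if
\begin{equation}\label{E-cut}
\Big|\sum_{i\in I}x_i\Big|\le\kappa\,\#\partial I\qquad\text{for all }I\subseteq\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
If $x=D^\top y$, then $\sum_{i\in I}x_i=y\cdot D\one_I$, which gives \eqref{E-cut}.

Conversely, the set $P:=\{D^\top y:\|y\|_\infty\le\kappa\}$ is compact and convex, with support function $\lambda\mapsto\kappa\|D\lambda\|_1$. Given $\lambda\in\R^\Lambda$, put $I_s:=\{i:\lambda_i>s\}$. Using $x\cdot\one=0$ and \eqref{E-cut}, we find
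\[
\lambda\cdot x=\int_{\min\lambda}^{\max\lambda}\sum_{i\in I_s}x_i\,ds\le\kappa\int_{\min\lambda}^{\max\lambda}\#\partial I_s\,ds=\kappa\|D\lambda\|_1 .
\]
So no hyperplane strictly separates $x$ from $P$, and $x\in P$.
\end{proof}

\section{Estimates for the lattice Laplacian}\label{A-CZ}

\begin{proof}[Proof of Lemma \ref{L-CZ}]
$\bullet$ \textit{Step 1: Periodic boundary conditions.} Orient the edges along the coordinate directions. The Fourier variable $k$ ranges over $\frac{2\pi}L\Z^d\cap(-\pi,\pi]^d$. Put $z_a(k):=e^{\mathrm ik_a}-1$, so that $|z(k)|\ge2|k|/\pi$.

The operator $\Pi$ has the matrix symbol $z_a\overline{z_b}/|z|^2$ for $k\ne0$, and vanishes on the mode $k=0$. This symbol is periodic and smooth away from $2\pi\Z^d$. On $[-\pi,\pi]^d$ its derivatives of order $m$ are $O(|k|^{-m})$. Mikhlin's theorem and the transference of multipliers to subgroups \cite{dL,Gr} show that $\Pi$ is bounded on $\ell^p$ for $1<p<\infty$, uniformly in $L$. The value of the symbol at $k=0$ is immaterial, since averaging is a contraction of $\ell^p$. This is the discrete Calder\'on--Zygmund inequality.

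The symbol of $D\mathcal L^\dagger$ is bounded by $C/|k|$. The inequalities of Hausdorff--Young and H\"older, together with Plancherel's identity, give
\[
\|D\mathcal L^\dagger\xi\|_8\le C\Big(\frac1N\sum_{k\ne0}\frac{|\hat\xi(k)|^{8/7}}{|k|^{8/7}}\Big)^{7/8}\le C\Big(\frac1N\sum_{k\ne0}|k|^{-8/3}\Big)^{3/8}\|\xi\|_2 .
\]
The last average is bounded uniformly in $L$, because $8/3<d$.

\medskip
\noindent$\bullet$ \textit{Step 2: Free boundary conditions.} Extend functions on $\Lambda_L$ to the torus of side $2L$ by even reflection across the hyperplanes $x_a=\frac12$ and $x_a=L+\frac12$. Extend functions on oriented edges by the same reflections, with the value zero on the edges that cross these hyperplanes. The extensions commute with $D$ and $D^\top$, and hence with $\mathcal L^\dagger$ and $\Pi$. They multiply $\ell^p$ norms by $2^{d/p}$. Both estimates therefore follow from Step 1.
\end{proof}

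\begin{thebibliography}{99}

\bibitem{AK} P.-A. Absil and K. Kurdyka, \emph{On the stable equilibrium points of gradient systems}, Systems Control Lett. 55 (2006), 573--577.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{dL} K. de Leeuw, \emph{On $L_p$ multipliers}, Ann. of Math. 81 (1965), 364--379.

\bibitem{DW} J. Ding and M. Wirth, \emph{Correlation length of the two-dimensional random field Ising model via greedy lattice animal}, Duke Math. J. 172 (2023); arXiv:2011.08768.

\bibitem{DB} F. D\"orfler and F. Bullo, \emph{Synchronization in complex networks of phase oscillators: a survey}, Automatica 50 (2014), 1539--1564.

\bibitem{DCB} F. D\"orfler, M. Chertkov and F. Bullo, \emph{Synchronization in complex oscillator networks and smart grids}, Proc. Natl. Acad. Sci. USA 110 (2013), 2005--2010.

\bibitem{Ga} D. Gale, \emph{A theorem on flows in networks}, Pacific J. Math. 7 (1957), 1073--1082.

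\bibitem{GO} A. Gloria and F. Otto, \emph{An optimal variance estimate in stochastic homogenization of discrete elliptic equations}, Ann. Probab. 39 (2011), 779--856.

\bibitem{Gr} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{JB} S. Jafarpour and F. Bullo, \emph{Synchronization of Kuramoto oscillators via cutset projections}, IEEE Trans. Automat. Control 64 (2019), 2830--2844.

\bibitem{Ku} Y. Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence}, Springer, 1984.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{LTRRC} T. E. Lee, H. Tam, G. Refael, J. L. Rogers and M. C. Cross, \emph{Vortices and the entrainment transition in the two-dimensional Kuramoto model}, Phys. Rev. E 82 (2010), 036202.

\bibitem{LS} T. Leighton and P. Shor, \emph{Tight bounds for minimax grid matching with applications to the average case analysis of algorithms}, Combinatorica 9 (1989), 161--187.

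\bibitem{LAT} C. J. Lobb, D. W. Abraham and M. Tinkham, \emph{Theoretical interpretation of resistive transition data from arrays of superconducting weak links}, Phys. Rev. B 27 (1983), 150--157.

\bibitem{Lo} S. \L ojasiewicz, \emph{Sur les trajectoires du gradient d'une fonction analytique}, Seminari di Geometria 1982--1983, Universit\`a di Bologna, 1984, 115--117.

\bibitem{Me} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

\bibitem{PPS} J. Park, D. Poyato and J. Soler, \emph{Filippov trajectories and clustering in the Kuramoto model with singular couplings}, arXiv:1809.04307.

\bibitem{Pe} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.

\bibitem{SSK} H. Sakaguchi, S. Shinomoto and Y. Kuramoto, \emph{Local and global self-entrainments in oscillator lattices}, Prog. Theor. Phys. 77 (1987), 1005--1010.

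\bibitem{SM} S. H. Strogatz and R. E. Mirollo, \emph{Phase-locking and critical phenomena in lattices of coupled nonlinear oscillators with random intrinsic frequencies}, Physica D 31 (1988), 143--168.

\bibitem{ZB} D. Zelazo and M. B\"urger, \emph{On the definiteness of the weighted Laplacian and its connection to effective resistance}, Proc. 53rd IEEE Conference on Decision and Control, 2014, 2895--2900.

\end{thebibliography}

\end{document}
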